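\documentclass[draftcls,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\mcW}{\mathcal W}
\newcommand{\av}{\mathbf a}
\newcommand{\bv}{\mathbf b}
\newcommand{\dv}{\mathbf d}
\newcommand{\ev}{\mathbf e}
\newcommand{\rv}{\mathbf r}
\newcommand{\uv}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\wv}{\mathbf w}
\newcommand{\xv}{\mathbf x}
\newcommand{\yv}{\mathbf y}
\newcommand{\zv}{\mathbf z}
\newcommand{\Av}{\mathbf A}
\newcommand{\Wv}{\mathbf W}
\newcommand{\zero}{\mathbf 0}
\newcommand{\muv}{{\boldsymbol\mu}}
\newcommand{\Dm}{\mathcal D^K_{\muv}}
\newcommand{\Ish}{I^\sharp}
\newcommand{\Hwc}{H^{\mathrm{wc}}}
\newcommand{\cl}[2]{{}^{#1}#2}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
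\newtheorem{fact}{Fact}
\newtheorem{note}{Remark}
\newtheorem{assumption}{Assumption}

\title{A Short Proof of the Many-Sources Large Deviations Principle for Max-Weight Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elementary proof is given of the many-sources large deviations principles (LDPs) of Subramanian, Javidi and Kittipiyakul for queues that share a max-weight server. Since the max-weight rule is invariant under scaling, each of its decisions can be made robust by adding a little work to every queue. This yields the LDP for the transient workload, for all rate regions and both versions of the scheduler at once.

For a work-conserving scheduler on a simplex, the LDP for the stationary workload then follows by compactness, without the mixing condition of the original proof. An example shows that work conservation must be read as a hypothesis: when the peak rates are unequal, the original formula for the scheduler can waste service, and the stationary LDP can then fail.
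\end{abstract}

\section{Introduction}

A max-weight server picks, in every timeslot, a feasible rate vector whose inner product with the workload vector is largest. The rule needs no traffic statistics and is a standard choice in wireless networks and switches. Its decision can jump at a tie, however, so the workload is a discontinuous function of the arrivals, and overflow probabilities cannot be obtained from the ordinary contraction principle.

Subramanian, Javidi and Kittipiyakul \cite{SJK} addressed this problem in the many-sources regime. Their results are LDPs for 1) the finite-horizon workload, for any compact, convex and coordinate-convex rate region \cite[Thms.~1 and 2]{SJK}; and 2) the stationary workload of a work-conserving scheduler on a simplex \cite[Thm.~3]{SJK}. They verify the hypotheses of Garcia's extended contraction principle \cite{Garcia} for three workload maps in turn. The main obstacle is that an arrival equal to zero cannot be perturbed downwards. For the first map they use a two-case induction with a diagonal sequence, which has to be adapted to each rate region. For the second they use selection theorems for set-valued maps. For the stationary map they add a mixing assumption.

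Here we obtain these LDPs, with the same rate functions, from two observations. The first is that downward perturbations are never needed. Multiplying a workload vector by $\lambda>1$ does not change the set of maximizers, so any useful perturbation can be replaced by one that increases every queue. This one-sided property passes through the queueing recursion in a few lines. The second observation is that, by compactness, a single finite horizon determines the stationary workload of all arrival paths of cost at most $M$. The stationary LDP is therefore a consequence of the finite-horizon one. The argument needs neither Garcia's theorem nor the mixing assumption, and the only external results it uses are the ordinary contraction principle and the uniqueness of rate functions.

One point in the statement of \cite[Thm.~3]{SJK} requires care. The scheduler called work conserving there does conserve work when the peak rates are equal, in particular in the normalized units of \cite[Sec.~VII-C]{SJK}, but not in general. We prove the theorem on every simplex, with work conservation as a hypothesis. Proposition~\ref{prop:counter} shows that it is false without this hypothesis.

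Section~\ref{sec:related} discusses earlier work, and Sections~\ref{sec:model} and~\ref{sec:background} contain the model and definitions. The theorems are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:analysis}, using three short lemmas from Appendices~\ref{app:finite} and~\ref{app:infinite}. Section~\ref{sec:conclusion} concludes. Appendices~\ref{app:exist} and~\ref{app:counter} are not used in the proofs of the theorems.

Our notation follows \cite{SJK}. Vectors are bold, superscripts index queues, and $\N=\{1,2,\dots\}$. Inequalities and $[\cdot]^+$ act coordinate-wise, $|\cdot|$ is the maximum norm, and $B(\dv,r)$ is the open ball in that norm. For a sequence $\av=(\av_t)_{t\in\N}$ we put $\av(s,t]=\av_{s+1}+\dots+\av_t$ and $\pi_t\av=(\av_1,\dots,\av_t)$. The cluster set of a map $F$ at $x$ is
\[
\cl{x}{F}=\{y:\ F(x_n)\to y\text{ for some sequence }x_n\to x\}.
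\]
Thus $y\in\cl{x}{F}$ means that $(x,y)$ lies in the closure of the graph of $F$.

\section{Related Work}\label{sec:related}

Max-weight scheduling goes back to Tassiulas and Ephremides \cite{TE}, and its large-buffer asymptotics on convex rate regions are due to Subramanian \cite{Sub}. The sample path approach to many-sources asymptotics was developed by Wischik \cite{Wis}; see also \cite{GOW}. The closest work is \cite{SJK}, together with its conference version \cite{KJS}, and we know of no other proof of its theorems. From it we take the model, the rate functions, the plan of proving quasi-continuity by induction on the horizon, and the comparison of the total workload with a single queue. An upward perturbation, tailored to the simplex, already occurs in Case~2 of \cite[App.~B]{SJK}.

Quasi-continuity was introduced by Kempisty \cite{Kem}, and one-sided versions are familiar for functions of a real variable. Its use in large deviations, with cluster sets in the rate function, is Garcia's \cite{Garcia}. Our proof of Theorem~\ref{thm:finite} rederives an easy special case of his principle. Related bounds for discontinuous maps appear in \cite[Lemma~1]{KS} and \cite{Mar}.

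For the infinite horizon we use Loynes' construction \cite{Loy} and a simple instance of exponentially good approximation \cite[Sec.~4.2.2]{DZ}; compare also \cite[Lemma~C.1]{AP}. What this paper adds is the scaling argument, the one-sided induction that it permits, the removal of the mixing assumption, and the counterexample.

\section{Problem Formulation}\label{sec:model}

One server attends to $K$ queues in discrete time. The rate region $\RR\subset\R^K_+$ is nonempty, compact, convex and coordinate-convex, the last meaning that $\zero\le\rv'\le\rv\in\RR$ implies $\rv'\in\RR$. The peak rate of queue $k$ is $C^k=\max_{\rv\in\RR}r^k$. A \emph{scheduling function} is a Borel map $S:\R^K_+\to\RR$. Let $\Wv_t$ be the workload at time $-t$, and let $\Av_t\in\R^K_+$ be the work that arrives during the following slot. Then
\begin{equation}\label{eq:dyn}
\Wv_{t-1}=\Phi(\Wv_t)+\Av_t,\qquad\text{where }\Phi(\wv)=[\wv-S(\wv)]^+ .
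\end{equation}
Starting from $\Wv_T=\zero$, the workload at time $0$ is the \emph{finite-horizon workload} $G_T(\Av_1,\dots,\Av_T)$. The \emph{infinite-horizon workload} is $G(\Av)=\lim_{T\to\infty}G_T(\pi_T\Av)$. Given arrival processes $\Av^L$, $L\in\N$, we study $\Wv^L_{0,T}=G_T(\pi_T\Av^L)$ and $\mcW^L=G(\Av^L)$ as $L\to\infty$.

Let $\HH(\wv)=\arg\max_{\rv\in\RR}\langle\rv,\wv\rangle$. As in \cite{SJK}, the \emph{max-weight scheduler} is a quasi-continuous (Definition~\ref{def:qc}) scheduling function $H$ with $H(\wv)\in\HH(\wv)$. Any such $H$ is allowed. Its non-idling modification uses the Euclidean projection:
\begin{equation}\label{eq:Hwc}
\Hwc(\wv)=\begin{cases}\mathrm{Proj}_{\RR}(\wv),&\wv\in\prod_k[0,C^k),\\ H(\wv),&\text{otherwise.}\end{cases}
\end{equation}

The stationary result concerns the simplex $\RR_s=\{\rv\in\R^K_+:\hat\rv\le1\}$, where all $C^k>0$ and $\hat\xv=\sum_kx^k/C^k$. A scheduler on $\RR_s$ is \emph{work conserving} if it wastes no service unless it clears all the queues, that is, if
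\begin{equation}\label{eq:wc}
\widehat{\Phi(\wv)}=[\hat\wv-1]^+\qquad\text{for all }\wv\in\R^K_+ .
\end{equation}
This identity is also the starting point of \cite[App.~C]{SJK}.

It holds for $\Hwc$ when the $C^k$ are equal. Indeed, inside the box in \eqref{eq:Hwc} the projection $\rv$ satisfies $\rv\le\wv$, since otherwise $\min(\rv,\wv)$ would be closer to $\wv$. Also $\rv=\wv$ or $\hat\rv=1$, since otherwise $\rv$ could be moved towards $\wv$. Outside the box, $\rv=H(\wv)$ has $\hat\rv=1$ and serves only longest queues, for which $w^k\ge C^k\ge r^k$. Unequal peak rates are treated in Remarks~\ref{rem:unequal} and~\ref{rem:gamma} and Proposition~\ref{prop:counter}.

\section{Background and Preliminaries}\label{sec:background}

\subsection{Quasi-continuity}

We begin with the definition used in \cite{SJK}.

\begin{defn}\label{def:qc}
A map $F$ between metric spaces is \emph{quasi-continuous} if every $x$ is the limit of continuity points $x_n$ of $F$ such that $F(x_n)\to F(x)$.
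\end{defn}

The next lemma (cf.\ \cite[Lemma~1]{SJK}) only shows that the model is not vacuous.

\begin{lem}\label{lem:exist}
Every rate region admits a max-weight scheduler $H$.
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:exist}. Ties are broken by taking limits from points without a tie.
\end{IEEEproof}

Our induction uses the following one-sided notion.

\begin{defn}\label{def:above}
A map $F:\R^n_+\to\R^K$ is \emph{quasi-continuous from above} if, for every $\xv\in\R^n_+$ and $\epsilon>0$, there is a nonempty open set $V\subset\xv+(0,\epsilon)^n$ on which $|F-F(\xv)|\le\epsilon$.
\end{defn}

\subsection{Topology for Sample Paths}

For $\muv\in\R^K_+$, let $\Dm$ be the set of $\R^K_+$-valued sequences $\av$ with $\av(0,t]/t\to\muv$. It carries the scaled uniform metric
\[
\|\av-\av'\|_u=\sup_{t\in\N}\frac{|\av(0,t]-\av'(0,t]|}{t}.
\]
Each $\pi_T$ is continuous. Replacing the first $T$ entries of $\av$ by $\xv\in\R^{KT}_+$ gives an element of $\Dm$ at distance at most $|\xv-\pi_T\av|$ from $\av$.

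\subsection{Large Deviations Principle}

As in \cite[Def.~3]{SJK}, rate functions are good by definition.

\begin{defn}
Random elements $X^L$ of a metric space satisfy an \emph{LDP with good rate function} $I$, taking values in $[0,\infty]$, if $\{I\le\alpha\}$ is compact for every $\alpha<\infty$ and, for every Borel set $E$,
\[
-\inf_{E^\circ}I\le\liminf_{L\to\infty}\tfrac1L\log P(X^L\in E)\le\limsup_{L\to\infty}\tfrac1L\log P(X^L\in E)\le-\inf_{\overline E}I .
\]
\end{defn}

It suffices to check the lower bound for open sets and the upper bound for closed sets.

\begin{fact}[{\cite[Lemma~4.1.4 and Thm.~4.2.1]{DZ}}]\label{fact:contraction}
The rate function of an LDP on a metric space is unique. If $X^L$ satisfies an LDP with good rate function $I$ and $F$ is a continuous map into a metric space, then $F(X^L)$ satisfies an LDP with good rate function $y\mapsto\inf\{I(x):F(x)=y\}$.
\end{fact}

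\section{Assumptions and Overview of the Results}\label{sec:results}

\subsection{Sample Path LDP of Arrival Processes}

The following are contained in Assumptions~1 and~2 of \cite{SJK}.

\begin{assumption}\label{as:ldp}
The sequence $\{\Av^L\}$ satisfies an LDP in $\Dm$ with good rate function $\Ish$.
\end{assumption}

By Fact~\ref{fact:contraction}, $\{\pi_t\Av^L\}$ then satisfies an LDP, and its rate function is the good rate function
\begin{equation}\label{eq:marg}
\Ish_t(\xv)=\inf\{\Ish(\av):\av\in\Dm,\ \pi_t\av=\xv\}.
\end{equation}

\begin{assumption}\label{as:cont}
For every $t\in\N$, the function $\Ish_t:\R^{Kt}_+\to[0,\infty]$ is continuous.
\end{assumption}

Assumption~3 of \cite{SJK}, the mixing condition, asks that $\Ish$ be continuous under changes to finitely many entries of any path of finite cost. We do not impose it.

\subsection{Main Results}

The first theorem comprises Theorems~1 and~2 of \cite{SJK}.

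\begin{thm}\label{thm:finite}
Let $\RR$ be any rate region. Let $S$ be $H$, $\Hwc$, or any scheduling function that is quasi-continuous from above. Under Assumptions~\ref{as:ldp} and~\ref{as:cont}, for each $t\in\N$ the workloads $\{\Wv^L_{0,t}\}$ satisfy an LDP on $\R^K_+$ with good rate function
\[
I_t(\bv)=\inf\{\Ish_t(\xv):\xv\in\R^{Kt}_+,\ \bv\in\cl{\xv}{G_t}\}.
\]
\end{thm}

The second is Theorem~3 of \cite{SJK}, without the mixing condition.

\begin{thm}\label{thm:infinite}
In the setting of Theorem~\ref{thm:finite}, suppose that $\RR=\RR_s$, that $S$ is work conserving, and that $\muv$ lies strictly inside $\RR_s$, i.e., $\hat\muv<1$. Then $G$ exists and is finite on $\Dm$, and $\{\mcW^L\}$ satisfies an LDP on $\R^K_+$ with good rate function
\begin{equation}\label{eq:J}
J(\bv)=\inf\{\Ish(\av):\av\in\Dm,\ \bv\in\cl{\av}{G}\}.
\end{equation}
\end{thm}

\begin{note}\label{rem:unequal}
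For unequal peak rates, Theorem~\ref{thm:infinite} covers both natural ways of making max-weight conserve work. The first is to measure queue $k$ in units of $C^k$ before applying \eqref{eq:Hwc}, which reduces to equal peak rates. The second is to serve the queues in decreasing order of $C^kw^k$, with ties broken by index, passing the unused part of the slot to the next queue. This rule is quasi-continuous from above: it is continuous while the order is fixed, and an arbitrarily small, strictly positive increment of $\wv$ makes the order strict without changing it.
\end{note}

Applied directly to unequal peak rates, \eqref{eq:Hwc} need not satisfy \eqref{eq:wc}. For example, $(C^1,C^2)=(1,8)$ gives $\Phi(1,1)=(1,0)$. No proof can cover this case in general.

\begin{prop}\label{prop:counter}
Let $\RR=\RR_s$ with $(C^1,C^2)=(1,8)$, and let $S=\Hwc$, with ties resolved in favor of queue~$1$. There are arrival processes with i.i.d.\ increments and $\hat\muv=3/4$, satisfying all three assumptions of \cite{SJK}, for which $\mcW^L$ exists almost surely but violates the LDP lower bound with rate function \eqref{eq:J}.
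\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:counter}. A backlog in queue~$1$ is much cheaper to create than to remove.
\end{IEEEproof}

\section{Analysis: LDPs for Workloads}\label{sec:analysis}

\subsection{LDP for Finite-Horizon Workloads}

We first show that the schedulers have the one-sided property, and then that the workload maps inherit it.

\begin{lem}\label{lem:sched}
Both $H$ and $\Hwc$ are quasi-continuous from above.
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:finite}. We dilate an open set near $\wv$ on which $H$ is close to $H(\wv)$.
\end{IEEEproof}

\begin{lem}\label{lem:Gt}
If $S$ is quasi-continuous from above, then so is every $G_t$.
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:finite}. The induction absorbs the oldest arrival into the next one.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:finite}]
For a Borel set $B\subset\R^K_+$, put
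\[
E=G_t^{-1}(B),\qquad E^*=\{\xv:\cl{\xv}{G_t}\cap B\ne\emptyset\}.
\]
Then $P(\Wv^L_{0,t}\in B)=P(\pi_t\Av^L\in E)$ and $\inf_BI_t=\inf_{E^*}\Ish_t$. Note also that $\zero\le G_t(\xv)\le\xv(0,t]$.

Let $B$ be closed. If $\xv^n\in E$ and $\xv^n\to\xv$, then the bounded sequence $G_t(\xv^n)$ has a limit point, which lies in $\cl{\xv}{G_t}\cap B$. Hence $\overline E\subset E^*$, and the upper bound follows from that for $\pi_t\Av^L$.

Let $B$ be open. Then $E^*\subset\overline E$ by the definition of the cluster set, and $E\subset\overline{E^\circ}$ by Lemmas~\ref{lem:sched} and~\ref{lem:Gt}. So $E^*\subset\overline{E^\circ}$, and continuity of $\Ish_t$ gives $\inf_{E^\circ}\Ish_t\le\inf_{E^*}\Ish_t$. The lower bound follows from that for $\pi_t\Av^L$.

Finally, for $\beta<\infty$ the set $\{(\xv,\bv):\bv\in\cl{\xv}{G_t},\ \Ish_t(\xv)\le\beta\}$ is closed and bounded, so its projection on the $\bv$-coordinate is compact. The level set $\{I_t\le\alpha\}$ is the intersection of these projections over $\beta>\alpha$, and is therefore compact.
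\end{IEEEproof}

\subsection{LDP for Infinite-Horizon Workloads}

One further lemma reduces the stationary problem to Theorem~\ref{thm:finite}.

\begin{lem}\label{lem:horizon}
Suppose that \eqref{eq:wc} holds and $\hat\muv<1$. Then $\Dm$ is the union of open sets $U_1\subset U_2\subset\cdots$ such that $G$ exists and equals $G_T\circ\pi_T$ on $U_T$.
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:infinite}. For paths in $U_T$ the server clears all the queues in one of the last $T$ slots.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:infinite}]
Fix $M<\infty$. By Lemma~\ref{lem:horizon}, the compact set $\{\Ish\le M\}$ lies in some $U_T$. The complement of $U_T$ is closed and $\Ish>M$ there, so
\begin{equation}\label{eq:close}
\limsup_{L\to\infty}\tfrac1L\log P(\mcW^L\ne\Wv^L_{0,T})\le-M .
\end{equation}

For $\av\in U_T$ we have $\cl{\av}{G}=\cl{\pi_T\av}{G_T}$. Indeed, $G=G_T\circ\pi_T$ near $\av$, the map $\pi_T$ is continuous, and any sequence tending to $\pi_T\av$ becomes a sequence tending to $\av$ when the tail of $\av$ is appended. By \eqref{eq:marg},
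\[
I_T(\bv)=\inf\{\Ish(\av):\av\in\Dm,\ \bv\in\cl{\pi_T\av}{G_T}\}.
\]
This infimum and \eqref{eq:J} therefore admit the same paths of cost at most $M$, which means that
\begin{equation}\label{eq:same}
\min(J,M)=\min(I_T,M).
\end{equation}

We now apply Theorem~\ref{thm:finite}. For $\alpha<M$, \eqref{eq:same} shows that $\{J\le\alpha\}=\{I_T\le\alpha\}$, which is compact. As $M$ is arbitrary, $J$ is good. For closed $B$, \eqref{eq:close} and \eqref{eq:same} give
\[
\limsup_{L\to\infty}\tfrac1L\log P(\mcW^L\in B)\le-\min\bigl(\inf_BI_T,M\bigr)=-\min\bigl(\inf_BJ,M\bigr),
\]
and we let $M\to\infty$. For open $B$ with $j=\inf_BJ<\infty$, take $M>j$. Then $\inf_BI_T=j$, and
\[
P(\mcW^L\in B)\ge P(\Wv^L_{0,T}\in B)-P(\mcW^L\ne\Wv^L_{0,T})\ge e^{-Lj-o(L)}-e^{-LM+o(L)},
\]
which gives the lower bound.
\end{IEEEproof}

\begin{note}\label{rem:gamma}
In place of \eqref{eq:wc}, it is enough that $\widehat{\Phi(\wv)}\le[\hat\wv-\gamma]^+$ for some $\gamma>\hat\muv$. Appendix~\ref{app:infinite} is written in this generality. On any simplex, $\Hwc$ satisfies this inequality with $\gamma=(\min_kC^k/\max_kC^k)^2$. Inside the box, \eqref{eq:wc} holds as before. Outside it, $\rv=H(\wv)$ has $\hat\rv=1$, and each served queue has $C^kw^k\ge\min_l(C^l)^2$, so that $w^k\ge\gamma C^k\ge\gamma r^k$. Thus the conclusion of Theorem~\ref{thm:infinite} holds for the unmodified formula \eqref{eq:Hwc} whenever $\hat\muv<\gamma$.
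\end{note}

\section{Concluding Remarks}\label{sec:conclusion}

We have derived the finite-horizon LDP from the monotonicity and scale invariance of the max-weight rule, and the stationary LDP from the finite-horizon one. Since \eqref{eq:same} holds for all large $T$, the proof also shows that $J(\bv)=\lim_TI_T(\bv)$, and that the sequence is eventually constant when $J(\bv)<\infty$. This complements the formula $J=\inf_TI_T$ given in \cite[Lemma~8]{SJK} for i.i.d.\ increments.

The stationary problem for general rate regions, raised in \cite{SJK}, is not settled here. Proposition~\ref{prop:counter} shows that \eqref{eq:J} cannot be the answer for every region and every load strictly inside it.

\appendices

\section{Proof of Lemma~\ref{lem:exist}}\label{app:exist}

The set $\HH(\wv)$ is the subdifferential of the finite convex function $\wv\mapsto\max_{\rv\in\RR}\langle\rv,\wv\rangle$. Such a function is differentiable almost everywhere, so $\HH$ is single-valued on a dense set $D\subset\R^K_+$ \cite[Cor.~23.5.3, Thms.~25.1 and 25.5]{Roc}. Let $\Gamma$ be the closure of the graph of $\HH|_D$.

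Since $\RR$ is compact and limits of maximizers are maximizers, each section $\Gamma_\wv$ is a nonempty compact subset of $\HH(\wv)$. For the same reason, every selection of $\HH$ is continuous at each point of $D$. By the definition of $\Gamma$, any choice $H(\wv)\in\Gamma_\wv$ is then quasi-continuous. For a Borel choice, take a continuous map $\psi$ from the Cantor set onto $\RR$ and put $H(\wv)=\psi(\min\{s:\psi(s)\in\Gamma_\wv\})$. The minimum is lower semicontinuous in $\wv$ because $\Gamma$ is closed. \hfill$\blacksquare$

\section{Proof of Lemmas~\ref{lem:sched} and~\ref{lem:Gt}}\label{app:finite}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:sched}]
Fix $\wv$ and $\epsilon>0$, and choose $\lambda>1$ with $(\lambda-1)|\wv|<\epsilon$. Every strictly positive $\uv$ close enough to $\wv$ satisfies $\lambda\uv\in\wv+(0,\epsilon)^K$. By quasi-continuity, $H$ has continuity points $\wv'$ arbitrarily close to $\wv$ with $|H(\wv')-H(\wv)|<\epsilon$. The strictly positive vectors near such a point form a nonempty open set $U$ with
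\[
\lambda U\subset\wv+(0,\epsilon)^K\qquad\text{and}\qquad|H-H(\wv)|\le\epsilon\text{ on }U .
\]

Let $\uv\in U$ and $\rv=H(\lambda\uv)$, so that $\rv\in\HH(\lambda\uv)=\HH(\uv)$. For any $\uv'\in U$, optimality of $H(\uv')$ at $\uv'$ and of $\rv$ at $\uv$ gives $\langle H(\uv')-\rv,\uv'-\uv\rangle\ge0$. Take $\uv'=\uv\pm\delta\ev_k$, where $\ev_k$ is the $k$th unit vector and $\delta>0$ is small. Then
\[
H^k(\uv-\delta\ev_k)\le r^k\le H^k(\uv+\delta\ev_k),
\]
so $|\rv-H(\wv)|\le\epsilon$. Hence $V=\lambda U$ is the set required for $H$.

The map $\Hwc$ is continuous at each $\wv$ in the box $\prod_k[0,C^k)$, which is open in $\R^K_+$. For $\wv$ outside the box, $\Hwc$ agrees with $H$ on $\wv+\R^K_+$. So $\Hwc$ is also quasi-continuous from above.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:Gt}]
Since $|\Phi(\vv)-\Phi(\wv)|\le|\vv-\wv|+|S(\vv)-S(\wv)|$, the map $\Phi$ is quasi-continuous from above. The map $G_1$ is the identity. By \eqref{eq:dyn}, for $\xv\in\R^{Kt}_+$ and $\zv\in\R^K_+$,
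\[
G_{t+1}(\xv,\zv)=G_t\bigl(\xv+p(\zv)\bigr),\qquad\text{where }p(\zv)=(\zero,\dots,\zero,\Phi(\zv)).
\]

Fix $(\xv,\zv)$ and $\epsilon>0$, and put $\yv=\xv+p(\zv)$. By the induction hypothesis there is a ball $B(\dv,2r)\subset(0,\epsilon)^{Kt}$ such that $|G_t-G_t(\yv)|\le\epsilon$ on $\yv+B(\dv,2r)$. Note that $r<\epsilon$. Choose a nonempty open set $V\subset\zv+(0,r)^K$ on which $|\Phi-\Phi(\zv)|\le r$.

The nonempty open set $(\xv+B(\dv,r))\times V$ lies in $(\xv,\zv)+(0,\epsilon)^{K(t+1)}$. Each of its points $(\xv',\zv')$ satisfies $\xv'+p(\zv')\in\yv+B(\dv,2r)$, and hence $|G_{t+1}(\xv',\zv')-G_{t+1}(\xv,\zv)|\le\epsilon$.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:horizon}}\label{app:infinite}

We use only that $\widehat{\Phi(\wv)}\le[\hat\wv-\gamma]^+$ with $\gamma>\hat\muv$; under \eqref{eq:wc}, take $\gamma=1$. For $T\in\N$ put
\[
U_T=\Bigl\{\av\in\Dm:\ \sup_{t>T}\frac{\hat\av(0,t]}{t-1}<\gamma\Bigr\}.
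\]
The supremum is Lipschitz in $\av$, because $t/(t-1)\le2$, and it decreases to $\hat\muv$ as $T\to\infty$. So the sets $U_T$ are open, increase with $T$, and cover $\Dm$.

Let $\av\in U_T$ and $f(t)=\hat\av(0,t]-\gamma(t-1)$. Since $f(1)\ge0>f(t)$ for $t>T$, the function $f$ attains its maximum over $\N$ at some $u\le T$. Start the system empty at time $-n$, where $n\ge u$, and put $q_s=\widehat{\Phi(\Wv_s)}$. Then $q_n=0$ and $q_s\le[q_{s+1}+\hat\av_{s+1}-\gamma]^+$. Iterating,
\[
q_u\le\max_{u\le t\le n}\bigl(\hat\av(u,t]-\gamma(t-u)\bigr)=\max_{u\le t\le n}\bigl(f(t)-f(u)\bigr)=0 .
\]
Thus $\Wv_{u-1}=\av_u$, and so $G_n(\pi_n\av)=G_u(\pi_u\av)$ for every $n\ge u$. In particular, $G(\av)$ exists and equals $G_T(\pi_T\av)$. \hfill$\blacksquare$

\section{Proof of Proposition~\ref{prop:counter}}\label{app:counter}

Outside the box $[0,1)\times[0,8)$, the scheduler chooses $(1,0)$ if $w^1\ge8w^2$ and $(0,8)$ otherwise. Let $\muv=(1/4,4)$. Let the variables $LA^{k,L}_t$ be independent over $k$ and $t$, each the sum of a Poisson$(L\mu^k)$ number of independent exponential variables of mean one. This is the type of traffic used in the numerical examples of \cite{SJK}. Its Cram\'er rate function is $\Lambda^*_k(x)=(\sqrt x-\sqrt{\mu^k})^2$ for $x\ge0$.

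\emph{The assumptions hold.} The theorems of Cram\'er and Dawson--G\"artner \cite[Thms.~2.2.30 and 4.6.1]{DZ} give an LDP for $\Av^L$ in the product topology, with $\Ish(\av)=\sum_{k,t}\Lambda^*_k(a^k_t)$. This LDP restricts to $\Dm$, since $\Av^L\in\Dm$ almost surely and, by Jensen's inequality, $\Ish=\infty$ off $\Dm$. For $n\in\N$, the set
\[
\{\av:\ |\av(0,t]/t-\muv|\le nt^{-1/4}\text{ for all }t\}
\]
is compact for $\|\cdot\|_u$. We have $\Lambda^*_k(\mu^k\pm\delta)\ge\delta^2/(20n)$ for $0\le\delta\le n$, so by Chernoff's bound $\Av^L$ misses this set with probability at most $4\sum_te^{-Ln\sqrt t/20}$. Thus $\{\Av^L\}$ is exponentially tight for $\|\cdot\|_u$. An LDP passes to a finer topology in which the sequence is exponentially tight \cite[Cor.~4.2.6]{DZ}, which gives Assumption~\ref{as:ldp}. Since $\Ish$ is a sum of finite continuous terms, one for each entry, the identity $\Ish=\sup_t\Ish_t\circ\pi_t$, Assumption~\ref{as:cont} and the mixing condition all hold.

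\emph{The limit exists.} Fix $L$ and omit it from the notation. If $\hat\wv>65$, then the served queue $k$ has $w^k\ge C^k$. Hence $\widehat{\Phi(\wv)}\le\max(\hat\wv-1,65)$ for all $\wv$. Every system started empty at or before time $-s$ therefore satisfies
\[
\widehat{\Phi(\Wv_s)}\le Z_s:=65+\sup_{t\ge s}\bigl(\hat\Av(s,t]-(t-s)\bigr),
\]
and $Z_s$ is almost surely finite. Choose $N\in\N$ with $P(Z_s\le N)>0$. For $s\ge N+2$, the event
\[
\{Z_s\le N,\ \Av_s=\dots=\Av_{s-N-1}=\zero\}
\]
has positive probability by independence. By ergodicity it almost surely occurs for some $s$. Each application of $\Phi$ to a nonzero vector either lowers $\hat\wv$ by one or empties a nonempty queue, so $N+2$ applications send any $\wv$ with $\hat\wv\le N$ to $\zero$. On this event, then, $\Wv_{0,T}$ is the same for all $T\ge s$.

\emph{The lower bound fails.} Let $B=\{\bv\in\R^2_+:b^1<1\}$, which is open in $\R^2_+$. Since $\Phi(\muv)=\zero$, the constant path $(\muv,\muv,\dots)$ has workload $\muv\in B$. Its cost is zero, so $\inf_BJ=0$.

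Now put $p_T=P(\Wv_{0,T}\in B)$, $\alpha=P(A^1_1\ge1)$ and $\beta=P(A^2_1<1/4)$. In the system started at time $-(T+1)$, the vector $\Wv_1$ has the law of $\Wv_{0,T}$ and is independent of $\Av_1$. If $\Wv_0\in B$, then $A^1_1<1$. If moreover $\Wv_1\notin B$, then queue~$1$ was served and $8W^2_1\le W^1_1<2$, which forces $A^2_2\le W^2_1<1/4$. Consequently
\[
p_{T+1}\le(1-\alpha)p_T+\beta ,
\]
and Fatou's lemma gives $P(\mcW\in B)\le\liminf_Tp_T\le\beta/\alpha$. By Cram\'er's theorem, $\alpha=e^{-L/4+o(L)}$ and $\beta\le e^{-9L/4}$. Therefore
\[
\limsup_{L\to\infty}\tfrac1L\log P(\mcW^L\in B)\le-2<0=-\inf_BJ ,
\]
which contradicts the lower bound. \hfill$\blacksquare$

\end{document}
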